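\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.4cm,right=3.4cm,top=4cm,bottom=4cm]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Sy}{\mathrm{Sym}(\Omega)}
\newcommand{\aut}{\mathrm{Aut}(T_d)}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Sm}{\mathfrak{S}_{n-1}}
\newcommand{\Cnd}{\mathcal{C}_{n,d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{Irreducible lattices in wreath products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Boudec proved that the discrete groups $G(F,F')$ of tree automorphisms with almost prescribed local action are irreducible cocompact lattices in locally compact wreath products. We give a short self-contained proof. Discreteness, cocompactness and irreducibility are all read off from one lemma, which says that the local permutations of a tree automorphism can be prescribed arbitrarily modulo $F$.
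\end{abstract}

\maketitle

\section{Introduction}

Fix a set $\Omega$ with $d \geq 3$ elements, and write $W_d = \langle \Omega \mid a^2 = 1 \text{ for } a \in \Omega \rangle$. Joining $v$ to $va$ by an edge of color $a$ turns $W_d$ into a colored $d$-regular tree $T_d$, whose vertex set we call $V$. For a group $A$ of order $n \geq 2$, the Cayley graph of $A \wr W_d$ with generators $(A \setminus \{1\}) \cup \Omega$ is the \textbf{lamplighter graph} $\Cnd$. The purpose of this note is to simplify the proof of a theorem of Le Boudec \cite{LB-wr}, which makes some groups of automorphisms of $T_d$, virtually simple ones among them, act geometrically on this graph.

An automorphism of $T_d$ permutes the colors around each vertex. For $F \leq F' \leq \Sy$, the automorphisms all of whose local permutations lie in $F'$, with only finitely many outside $F$, form a group $G(F,F')$. These groups were studied in \cite{LB-ae}, and they enlarge the universal groups of Burger--Mozes \cite{BM}. Throughout we keep the standing convention of \cite[\S 2.1]{LB-wr} that \emph{$F'$ preserves each orbit of $F$} (see Remark \ref{rmq-orbits}). We call $F$ \textbf{semi-regular} if it acts freely on $\Omega$, and \textbf{regular} if it is also transitive.

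The ambient group is one of the semi-restricted wreath products of Cornulier \cite{Cor}. Let $\Sn$ be the symmetric group of an $n$-element set $\Sigma$, and let $\Sm$ be the stabilizer of a base point $0 \in \Sigma$.

\begin{defi}
The group $G_{n,d} = \Sn \wr_V^{\Sm} \aut$ is the subgroup of $\Sn^V \rtimes \aut$ formed by the pairs $(\rho,g)$ such that $\rho_u \in \Sm$ for all but finitely many $u \in V$. A lattice in $G_{n,d}$ is \textbf{irreducible} if its image in $\aut$ is not discrete.
\end{defi}

We prove the main theorem of \cite{LB-wr}:

\begin{thm}[Le Boudec] \label{thm-main}
Suppose that $F \lneq F' \leq \Sy$ with $F$ semi-regular, and put $n = (F':F)$. Then $G(F,F')$ is isomorphic to an irreducible cocompact lattice of $G_{n,d}$, and it acts properly and cocompactly on $\Cnd$. More precisely, this action is transitive on vertices, with stabilizers of order $|F|$.
\end{thm}

The only earlier proof we know is the original one. It works on an auxiliary graph, and obtains cocompactness by induction on the number of lit lamps: an outermost lamp is switched off by an automorphism assembled from half-trees \cite[Prop.\ 2.13]{LB-wr}. Discreteness and irreducibility are separate steps, which draw on results of \cite{LB-ae} about the topology of $G(F,F')$ and its action on the tree.

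Here we simply count the elements of $G(F,F')$ that send the base vertex of $\Cnd$ to a given vertex. Such an element is determined by its local permutation at the root, and each of the $|F|$ candidates for this permutation occurs (Lemma \ref{lem-key}). Uniqueness gives discreteness, and existence gives both cocompactness and irreducibility. The auxiliary graph, the half-tree construction and the results of \cite{BM,LB-ae} are not needed.

The embedding we use is Le Boudec's \cite[Prop.\ 2.12]{LB-wr}. Building an automorphism outwards from a vertex is a standard device, see \cite[\S 3.2]{BM}, and the closest earlier statement to our lemma is the extension lemma \cite[Lem.\ 3.4]{LB-ae}. What we add is the observation that a coset of $F$ can be imposed at every vertex at once, and that this alone proves the theorem.

\subsection*{Applications}

By the \v{S}varc--Milnor lemma, the group $G(F,F')$ of Theorem \ref{thm-main} is finitely generated and quasi-isometric to $C_n \wr W_d$, where $C_n$ is cyclic of order $n$. If $F$ is regular and the derived subgroups of the point stabilizers of $F'$ generate $F'$, as for $C_5 \leq \mathrm{Alt}(5)$, then $G(F,F')$ has a simple subgroup of index two \cite[Thm.\ 1.3]{LB-ae}. This is how simple groups quasi-isometric to wreath products are obtained in \cite{LB-wr}.

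Section \ref{sec-proof} contains the proof of Theorem \ref{thm-main}. In Section \ref{sec-comments} we deduce from the same lemma the refinement about Cayley graphs in \cite[Thm.\ 2.8]{LB-wr}, and we discuss the hypotheses.

\section{The proof} \label{sec-proof}

From now on $F$, $F'$ and $n$ are as in Theorem \ref{thm-main}, and $\Gamma = G(F,F')$.

\subsection{Prescribing the local action}

The \textbf{local permutation} $\sigma(g,v) \in \Sy$ of $g \in \aut$ at $v \in V$ is defined by
\begin{equation} \label{eq-def}
g(va) = g(v) \, \sigma(g,v)(a) \qquad (a \in \Omega),
\end{equation}
the product on the right being taken in $W_d$. Applying \eqref{eq-def} twice gives
\begin{equation} \label{eq-cocycle}
\sigma(gh,v) = \sigma(g,hv) \, \sigma(h,v).
\end{equation}
Reading the color of the image of the edge $\{v,va\}$ from its two ends gives
\begin{equation} \label{eq-edge}
\sigma(g,va)(a) = \sigma(g,v)(a).
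\end{equation}

\begin{lem} \label{lem-key}
Let $f \colon V \to F'/F$ be any function, let $w \in V$, and let $t$ be an element of the coset $f(w)$. There is exactly one $g \in \aut$ such that
\[ g(1) = w, \qquad \sigma(g,1) = t, \qquad \sigma(g,v) \in f(gv) \ \text{ for all } v \in V. \]
\end{lem}

\begin{proof}
Given $s \in F'$ and $a \in \Omega$, each coset $rF \in F'/F$ contains exactly one permutation that agrees with $s$ at $a$. Indeed $r^{-1}s(a)$ lies in the $F$-orbit of $a$, and $F$ acts freely.

We can therefore define $g(v) \in V$ and $s_v \in f(g(v))$ by recursion on the length of $v$. Start from $g(1) = w$ and $s_1 = t$. When $va$ is longer than $v$, let $g(va)$ and then $s_{va} \in f(g(va))$ be determined by
\begin{equation} \label{eq-rec}
g(va) = g(v) \, s_v(a), \qquad s_{va}(a) = s_v(a).
\end{equation}
By \eqref{eq-def} and \eqref{eq-edge}, any automorphism as in the statement follows this recursion, with $s_v = \sigma(g,v)$. This proves uniqueness.

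Since $s_v(a)$ is an involution of $W_d$, the system \eqref{eq-rec} is symmetric in $v$ and $va$, so it holds for all $v$ and $a$. Hence $g$ maps the neighbours of each $v$ bijectively onto those of $g(v)$. A covering map between trees is an isomorphism, so $g \in \aut$, and $\sigma(g,v) = s_v$ by \eqref{eq-def}. This proves existence.
\end{proof}

\subsection{The wreath product and the lamplighter graph} \label{subsec-wr}

Multiplication in $G_{n,d}$ is given by $(\rho,g)(\rho',h) = (u \mapsto \rho_u \rho'_{g^{-1}u}, \, gh)$. Its locally compact topology is the one for which $\Sm^V \rtimes \aut$, with the product topology, is an open subgroup \cite[Prop.\ 2.3]{Cor}.

A \textbf{configuration} is a function $f \colon V \to \Sigma$ equal to $0$ outside a finite set. The vertices of $\Cnd$ are the pairs $(f,w)$ with $f$ a configuration and $w \in V$. The neighbours of $(f,w)$ are the $(f,wa)$ with $a \in \Omega$, and the $(f',w)$ such that $f'$ differs from $f$ exactly at $w$. The group $G_{n,d}$ acts on the vertices by
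\begin{equation} \label{eq-action}
(\rho,g) \cdot (f,w) = \bigl(u \mapsto \rho_u (f(g^{-1}u)), \ gw \bigr).
\end{equation}
This action preserves adjacency, because two configurations that differ exactly at $w$ are sent to two that differ exactly at $gw$. Let $\mathbf{0}$ be the zero configuration. The stabilizer of $x_0 = (\mathbf{0},1)$ is the compact open subgroup
\[ K = \Sm^V \rtimes \aut_1, \]
where $\aut_1$ is the stabilizer of the root $1 \in V$.

\subsection{The proof of Theorem \ref{thm-main}}

Take $\Sigma = F'/F$ with base point $0 = F$, and let $\alpha \colon F' \to \Sn$ be the action by left multiplication. For $g \in \Gamma$ set
\[ \varphi(g) = (\rho,g), \qquad \text{where } \rho_{gv} = \alpha(\sigma(g,v)) \text{ for } v \in V. \]
This is an element of $G_{n,d}$ because $\alpha(F) \leq \Sm$. The coordinate of $\varphi(g)\varphi(h)$ at $ghv$ is $\alpha(\sigma(g,hv)\sigma(h,v))$, so $\varphi$ is a homomorphism by \eqref{eq-cocycle}. Projecting $\varphi(g)$ to $\aut$ gives back $g$, so $\varphi$ is injective.

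Fix a vertex $(f,w)$ of $\Cnd$. By \eqref{eq-action}, the equation $\varphi(g) \cdot x_0 = (f,w)$ says that
\[ g(1) = w \qquad \text{and} \qquad \sigma(g,v) \in f(gv) \ \text{ for all } v \in V. \]
By Lemma \ref{lem-key} these conditions have exactly $|F|$ solutions in $\aut$, one for each $t \in f(w)$. All of them belong to $\Gamma$, since $f(u) = F$ for all but finitely many $u$. Thus \emph{every vertex of $\Cnd$ is the image of $x_0$ under exactly $|F|$ elements of $\Gamma$.}

In other words $\Gamma$ is transitive on the vertices of the locally finite graph $\Cnd$, with stabilizers of order $|F|$. In particular it acts properly and cocompactly. As $K$ is open and $\varphi(\Gamma) \cap K$ is finite, $\varphi(\Gamma)$ is discrete. As $K$ is compact and $G_{n,d} = \varphi(\Gamma) K$ by transitivity, $\varphi(\Gamma)$ is a cocompact lattice. Finally there are infinitely many vertices $(f,1)$, because $n \geq 2$. So $\Gamma$ has infinite intersection with the compact group $\aut_1$, and is not discrete in $\aut$. The lattice is therefore irreducible. \qed

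\section{Further comments} \label{sec-comments}

\subsection{A variation of the graph}

Following \cite{LB-wr}, one can place the lamplighter on edges. Let $X_{n,d}$ be the graph whose vertices are the pairs $(f,e)$, with $f$ a configuration and $e$ an edge of $T_d$. A step either replaces $e$ by an adjacent edge, or changes $f$ at one endpoint of $e$. This graph is connected and locally finite, and formula \eqref{eq-action} makes $G_{n,d}$ act on it by automorphisms.

Let $\Gamma^\ast$ be the subgroup of index two of $\Gamma$ that preserves the parity of the length of vertices. Let $C_d \ast C_d$ act on $T_d$ as on its Bass--Serre tree, and let $C_n \leq \Sn$ be generated by an $n$-cycle.

\begin{prop}[{\cite[Thm.\ 2.8(b)]{LB-wr}}]
If $F$ is regular, then $X_{n,d}$ is a Cayley graph both of $\Gamma^\ast$ and of the restricted wreath product $C_n \wr_V (C_d \ast C_d)$.
\end{prop}

\begin{proof}
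It suffices to show that both groups act simply transitively on the vertices. For the wreath product this holds because $C_n$ is simply transitive on $\Sigma$ and $C_d \ast C_d$ is simply transitive on the edges of $T_d$.

Now fix $a \in \Omega$ and a vertex $(f,e)$, and write $e = \{w,wb\}$ with $w$ of even length. The elements of $\Gamma^\ast$ sending $(\mathbf{0},\{1,a\})$ to $(f,e)$ are the automorphisms $g$ with $g(1) = w$, $\sigma(g,1)(a) = b$ and $\sigma(g,v) \in f(gv)$ for all $v$. Since $F$ is regular, exactly one $t \in f(w)$ sends $a$ to $b$. So there is exactly one such $g$, by Lemma \ref{lem-key}.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{rmq} \label{rmq-orbits}
The convention that $F'$ preserves the $F$-orbits excludes no group $G(F,F')$. Indeed, if almost all local permutations of an automorphism lie in $F$, then all of them preserve the $F$-orbits \cite[Lem.\ 3.3]{LB-ae}. The convention is needed, however, for $(F':F)$ to be the right value of $n$. For instance $G(\{1\},\Sy) = W_d$ is virtually free, and so is not quasi-isometric to any $\Cnd$ with $n \geq 2$.
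\end{rmq}

\begin{rmq}
Semi-regularity plays no role in the existence part of Lemma \ref{lem-key}: without it, one chooses any $s_{va} \in f(g(va))$ satisfying \eqref{eq-rec}. So for arbitrary $F$ the group $G(F,F')$ is still transitive on the vertices of $\Cnd$, and $G_{n,d} = \varphi(G(F,F'))K$. This recovers the cocompactness statement of \cite[Prop.\ 2.12]{LB-wr}.
\end{rmq}

\end{document}
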